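\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{iproposition}[itheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{idefinition}[itheorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\allowdisplaybreaks

\newcommand{\M}{\mathrm{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\CPCstar}{\mathrm{CPC}^*}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\eps}{\varepsilon}

\begin{document}

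\title{Nuclearity and $\CPCstar$-systems without separability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 46L07}
\keywords{Nuclearity, inductive limits, order zero maps, NF algebras, operator systems, nonseparable $\Cstar$-algebras}

\begin{abstract}
We show that a $\Cstar$-algebra of any density character is nuclear precisely when it is the limit of a directed $\CPCstar$-system: an exactly commuting system of finite-dimensional $\Cstar$-algebras whose completely positive connecting maps are asymptotically order zero. Full matrix algebras suffice as building blocks. This removes separability from a theorem of Courtney and Winter. We also remove it from the characterization of NF algebras and from the noncommutative Lazar--Lindenstrauss theorem. For strong NF algebras it cannot be removed, even in the commutative case.
\end{abstract}

\maketitle

\section*{Introduction}

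\noindent
A $\Cstar$-algebra $A$ is nuclear when its identity map is a point-norm limit of compositions
\[A\xrightarrow{\ \psi_\lambda\ }F_\lambda\xrightarrow{\ \varphi_\lambda\ }A\]
of completely positive contractive (c.p.c.)\ maps through finite-dimensional $\Cstar$-algebras. If $A$ is separable, a sequence of approximations suffices, and the maps $\psi_{n+1}\circ\varphi_n$ arrange the $F_n$ into an inductive system in which $A$ no longer appears. Courtney and Winter showed how to recover $A$ from such a system. They introduced $\CPCstar$-systems, whose connecting maps are asymptotically order zero, and proved that a separable $\Cstar$-algebra is nuclear if and only if it is the limit of one \cite[Theorem C]{CW}.

\bigskip

Their theorem belongs to a family of results which turn a local approximation property into an inductive limit decomposition. Blackadar and Kirchberg had identified the separable nuclear quasidiagonal $\Cstar$-algebras as the limits of NF systems \cite{BK97}, and the separable nuclear inner quasidiagonal ones as the limits of strong NF systems \cite{BK01}. Courtney determined when the limit of a c.p.c.\ sequence of finite-dimensional algebras is a $\Cstar$-algebra \cite{C}. Building on an argument of Ding and Peterson, Courtney, Galke, van Luijk and Stottmeister proved that the separable nuclear operator systems are exactly the limits of sequences of matrix algebras \cite{CGLS}. Without separability they obtain a \emph{soft} inductive limit, in which the connecting maps compose correctly only in the limit. As far as we know, this is the closest earlier result to ours.

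It is not a formality to pass from sequences to directed sets. Separable locally finite-dimensional $\Cstar$-algebras are AF by Bratteli's theorem, but Farah and Katsura showed that this fails in every density character above $\aleph_1$ \cite[Theorem 1.5]{FK}.

\bigskip

In this paper we prove the theorem of Courtney and Winter for all $\Cstar$-algebras, with exactly commuting connecting maps. There are two difficulties.

The first is coherence. Along a sequence one may choose consecutive maps freely and compose them. In a general directed set there are many paths between two indices, and all must give the same map. We therefore perturb the approximations so that they factor the identity \emph{exactly} on a given finite-dimensional subspace. The downwards map then ceases to be completely positive. However, its composition with each earlier upwards map stays completely positive, provided that map lies in the interior of the completely positive cone.

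The second is that this interior is defined by an order unit, and a non-$\sigma$-unital algebra has no element that can play this role. We get around this by working with growing matrix algebras over the unitization, joined by compressions whose limit is the original algebra. The perturbation is then carried out entry by entry.

The systems we obtain satisfy the condition of \cite{CW} word for word.

\begin{idefinition}[Definition \ref{def:cpc}]
Let $(F_\lambda,\rho_{\mu,\lambda})$ be an inductive system of finite-dimensional $\Cstar$-algebras and c.p.c.\ maps over a directed set. For $x\in F_\lambda$ write $x_\mu=\rho_{\mu,\lambda}(x)$. The system is a \emph{directed $\CPCstar$-system} if for all $\lambda$, all $x,y\in F_\lambda$ and $\eps>0$ there is $\lambda'\geq\lambda$ such that
\[\|\rho_{\nu,\mu'}(1)\,\rho_{\nu,\mu}(x_\mu y_\mu)-x_\nu y_\nu\|<\eps\]
whenever $\mu,\mu'>\lambda'$ and $\nu>\mu,\mu'$.
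\end{idefinition}

As in the sequential case, the limit carries a product. Here $\rho_\lambda$ denotes the canonical map from $F_\lambda$ to the limit.

\begin{iproposition}[Proposition \ref{prop:product}]
The limit of a directed $\CPCstar$-system is a $\Cstar$-algebra under the product $\rho_\lambda(x)\bullet\rho_\lambda(y)=\lim_\mu\rho_\mu(x_\mu y_\mu)$.
\end{iproposition}

For an infinite set $I$, let $\Fin(I)$ be the set of its nonempty finite subsets, ordered by inclusion. Our main result is the following.

\begin{itheorem}\label{thm:C}
For any $\Cstar$-algebra $A$ the following are equivalent:
\begin{enumerate}
\item $A$ is nuclear.
\item $A$ is $^*$-isomorphic to the limit of a directed $\CPCstar$-system.
\item For every infinite set $I$ with $|I|$ at least the density character of $A$, the algebra $A$ is $^*$-isomorphic to the limit of a $\CPCstar$-system of full matrix algebras indexed by $\Fin(I)$.
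\end{enumerate}
In \textnormal{(iii)}, any prescribed subset of $A$ of cardinality at most $|I|$ can be arranged to lie in $\bigcup_\lambda\rho_\lambda(F_\lambda)$.
\end{itheorem}

Taking $I=\mathbb N$ and restricting to the sets $\{1,\dots,n\}$ recovers \cite[Theorem C]{CW}. Taking $|I|\geq|A|$ shows that every element of $A$ can be made to come from a finite stage, so that no completion is needed. The index set is also optimal: every directed set that carries a system with limit $A$ maps cofinally into $\Fin(\kappa)$, where $\kappa$ is the density character of $A$ and $A$ is infinite-dimensional (Proposition \ref{prop:index}).

The method applies to two of the other results mentioned above.

\begin{itheorem}[Theorems \ref{thm:NF} and \ref{thm:os}]
\leavevmode
\begin{enumerate}
\item A $\Cstar$-algebra is nuclear and quasidiagonal if and only if it is $^*$-isomorphic to the limit of a directed NF system.
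\item An operator system is nuclear if and only if it is the limit of a directed system of matrix algebras with unital completely positive connecting maps.
\end{enumerate}
\end{itheorem}

For strong NF systems, whose connecting maps are complete order embeddings, the situation is the opposite. Separable subhomogeneous $\Cstar$-algebras are strong NF \cite{BK01}, yet we have the following.

\begin{itheorem}[Theorems \ref{thm:aleph2} and \ref{thm:comm}]
There is a unital $2$-subhomogeneous $\Cstar$-algebra of density character $\aleph_2$ which is not the limit of any directed strong NF system. There is also a unital commutative $\Cstar$-algebra with this property.
\end{itheorem}

Some of our tools have familiar sources. Induction over finite sets with an exact factorization at each step is the pattern of the Effros--Handelman--Shen theorem \cite{EHS}. Restoring complete positivity by adding a small positive functional is a standard device; cf.\ \cite[Appendix B]{BO}. Our compressions are a coherent form of the factorization of a Hilbert module through column modules; cf.\ \cite{Ble}. The choice of two independent indices in Section \ref{sec:NF} follows \cite[Lemma 2.1]{FK}.

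\bigskip

Section \ref{sec:fact} contains the factorization lemmas. Section \ref{sec:limits} treats limits and proves (ii)$\Rightarrow$(i) of Theorem \ref{thm:C}. Section \ref{sec:construct} proves (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(ii) is trivial. Section \ref{sec:NF} deals with NF and strong NF systems.

\section{Order zero maps and exact factorizations}\label{sec:fact}

\noindent
We write $W^1$ for the closed unit ball of a normed space $W$, and $\theta^{(r)}$ for the amplification of a map $\theta$ to $r\times r$ matrices. Matrices will also be indexed by finite sets. For a net of $\Cstar$-algebras, $\prod F_\lambda/\bigoplus F_\lambda$ is the algebra of bounded nets modulo null nets.

Operator systems are unital and norm complete. One is \emph{nuclear} if its identity is a point-norm limit of unital completely positive (u.c.p.)\ factorizations through matrix algebras \cite{HP}. A $\Cstar$-algebra is \emph{quasidiagonal} if it has a net of approximately multiplicative, approximately isometric c.p.c.\ maps into finite-dimensional $\Cstar$-algebras.

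By \cite{WZ} (see \cite[Remarks 1.5]{CW}), a c.p.c.\ map $\Psi\colon B\to Q$ with unital domain is order zero if and only if $\Psi(a)\Psi(b)=\Psi(1)\Psi(ab)$ for all $a,b\in B$. This identity passes to amplifications. For such $\Psi$ there is a $^*$-homomorphism $\pi\colon C_0((0,1],B)\to Q$ with $\pi(t\mapsto tb)=\Psi(b)$ \cite[Corollary 4.1]{WZ}.

\begin{theorem}[\cite{BCW,BK97}]\label{thm:approx}
Let $B$ be a unital nuclear $\Cstar$-algebra. There is a net of c.p.c.\ maps $B\xrightarrow{\psi_\alpha}\M_{n_\alpha}\xrightarrow{\varphi_\alpha}B$ such that, for all $a,b\in B$,
\[\varphi_\alpha\psi_\alpha(a)\to a\quad\text{and}\quad\|\psi_\alpha(a)\psi_\alpha(b)-\psi_\alpha(1)\psi_\alpha(ab)\|\to0.\]
If $B$ is quasidiagonal, one can also arrange $\|\psi_\alpha(a)\psi_\alpha(b)-\psi_\alpha(ab)\|\to0$.
\end{theorem}

The first statement is \cite[Theorem 3.1]{BCW}, which does not assume separability. The second is part of \cite[Theorem 5.2.2]{BK97} for separable $B$. In general one applies it to separable nuclear subalgebras containing given finite sets, and extends $\psi_\alpha$ by Arveson's theorem. To obtain full matrix algebras, embed each finite-dimensional algebra unitally in one and compose $\varphi_\alpha$ with a conditional expectation.

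We need the following form of \cite[Lemma 3.5]{KW}.

\begin{lemma}\label{lem:schwarz}
Let $A\xrightarrow{\psi_\alpha}F_\alpha\xrightarrow{\varphi_\alpha}A$ be c.p.c.\ maps with $\varphi_\alpha\psi_\alpha\to\id_A$ pointwise. Then for every $a\in A$,
\[\sup_{y\in F_\alpha^1}\|\varphi_\alpha(\psi_\alpha(a)y)-a\varphi_\alpha(y)\|\to0.\]
\end{lemma}

\begin{proof}
Put $x=\psi_\alpha(a)$. By Stinespring's theorem,
\[\|\varphi_\alpha(xy)-\varphi_\alpha(x)\varphi_\alpha(y)\|^2\leq\|\varphi_\alpha(xx^*)-\varphi_\alpha(x)\varphi_\alpha(x)^*\|\,\|y\|^2.\]
By the Schwarz inequality, $\varphi_\alpha(xx^*)$ lies between $\varphi_\alpha(x)\varphi_\alpha(x)^*$ and $\varphi_\alpha\psi_\alpha(aa^*)$. Both converge to $aa^*$, and $\varphi_\alpha(x)\to a$.
\end{proof}

\begin{definition}
A linear map $\theta\colon\M_n\to B$ into an operator system is \emph{strictly c.p.}\ if $\theta-c\Tr(\cdot)1_B$ is completely positive for some $c>0$. Here $\Tr$ is the unnormalized trace.
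\end{definition}

The next lemma addresses coherence. It is essential that $\eta$ does not depend on $n$.

\begin{lemma}\label{lem:exact}
Let $B$ be an operator system, $E\subset B$ a finite-dimensional operator subsystem, $\theta_1,\dots,\theta_m$ strictly c.p.\ maps from matrix algebras to $B$, and $\eps>0$. There is $\eta>0$ with the following property. If $B\xrightarrow{\psi}\M_n\xrightarrow{\varphi}B$ are c.p.c.\ and $\|(\varphi\psi-\id)|_E\|\leq\eta$, then there are a strictly c.p.\ map $\theta\colon\M_n\to B$ and a linear map $\sigma\colon B\to\M_n$ such that
\begin{enumerate}
\item $\theta\sigma|_E=\id_E$,
\item each $\sigma\theta_j$ is completely positive, and
\item $\|\theta-\varphi\|_{\cb}<\eps$ and $\|\sigma-\psi\|_{\cb}<\eps$.
\end{enumerate}
If $\varphi$ and $\psi$ are unital, then so are $\theta$ and $\sigma$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_d$ be a basis of $E$ consisting of self-adjoint unit vectors. Let $C$ bound the norms of its coordinate functionals, and put $K=4Cd+1$. Choose $c>0$ so that every $\theta_j-c\Tr(\cdot)1$ is c.p. Then choose $0<\eta\leq1/2$ with $K\eta\leq c$ and $2K\eta<\eps$.

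Let $\psi,\varphi$ be given. Since $\|\psi(b)\|\geq\|b\|/2$ for $b\in E$, there are hermitian functionals $f_i$ on $\M_n$ with $f_i(\psi(b_j))=\delta_{ij}$ and $\|f_i\|\leq2C$. Let $f_i=f_i^+-f_i^-$ be their Jordan decompositions. The elements $d_i=b_i-\varphi\psi(b_i)$ are self-adjoint of norm at most $\eta$. With $\tr$ the normalized trace, the map
\[\chi(x)=\eta\tr(x)1+\sum_{i=1}^d\big(f_i^+(x)(\eta1+d_i)+f_i^-(x)(\eta1-d_i)\big)\]
is therefore strictly c.p., and $\|\chi\|_{\cb}=\|\chi(1)\|\leq K\eta$. The functional
\[\omega=\eta\Big(\tr+\sum_i(f_i^++f_i^-)\Big)\circ\psi\]
on $B$ is positive with $\|\omega\|\leq K\eta$. Evaluating on the basis gives
\begin{equation}\label{eq:rankone}
(\varphi+\chi)\psi(b)=b+\omega(b)1\qquad(b\in E).
\end{equation}
Put $t=1+\omega(1)$ and define
\[\theta=t^{-1}(\varphi+\chi),\qquad\sigma(b)=\psi\big(tb-\omega(b)1\big).\]
Then $\theta$ is strictly c.p. Since $\omega(tb-\omega(b)1)=\omega(b)$, equation \eqref{eq:rankone} gives (i). Both norms in (iii) are at most $2K\eta$.

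For (ii), the positive functional $\omega\theta_j$ has norm at most $c$ as soon as $K\eta\|\theta_j\|\leq c$, which we may also require of $\eta$. Then $\omega\theta_j\leq c\Tr$. Hence $t\theta_j-\omega\theta_j(\cdot)1$ is c.p., and so is its composition $\sigma\theta_j$ with $\psi$.

Finally, $\sigma(1)=\psi(1)$. If this equals $1$, then $\theta(1)=\theta\sigma(1)=1$.
\end{proof}

For nonunital algebras we need a version in which $\M_r(B)$ is rescaled by an invertible element.

\begin{lemma}\label{lem:weighted}
Let $B$ be a unital nuclear $\Cstar$-algebra, $k\in\M_r(B)$ positive and invertible, and $W\subset\M_r(B)$ a finite-dimensional subspace. Let $E$, $\theta_1,\dots,\theta_m$ and $\eps$ be as in Lemma \ref{lem:exact}. Then there are
\begin{itemize}
\item a strictly c.p.\ map $\theta\colon\M_n\to B$ and a linear map $\sigma\colon B\to\M_n$ satisfying \textnormal{(i)} and \textnormal{(ii)} of that lemma,
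\item a positive invertible element $g$ of $F=\M_r(\M_n)$, and
\item a c.p.c.\ map $\Gamma\colon\M_r(B)\to F$,
\end{itemize}
such that the maps
\[\Theta(x)=k\,\theta^{(r)}(g^{-1}xg^{-1})\,k,\qquad\Sigma(y)=g\,\sigma^{(r)}(k^{-1}yk^{-1})\,g\]
have the following properties:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\Theta\colon F\to\M_r(B)$ is c.p.c.\ and $\Theta\Sigma|_W=\id_W$.
\item $\|(\Sigma-\Gamma)|_W\|\leq\eps$.
\item $\|\Gamma(y)\Gamma(y')-\Gamma(1)\Gamma(yy')\|\leq\eps$ for $y,y'\in W^1$.
\end{enumerate}
If $B$ is quasidiagonal, one can arrange that \textnormal{(c)} also holds with the factor $\Gamma(1)$ omitted.
\end{lemma}

\begin{proof}
Enlarge $E$ so that $k^{-1}Wk^{-1}\subset\M_r(E)$. Then $\theta\sigma|_E=\id_E$ implies $\Theta\Sigma|_W=\id_W$, whatever $g$ is. Fix $L\geq1$ with $L^{-1}\leq k\leq L$. Fix $0<\delta<\min\{1,\eps/8\}$, and $0<\tau\leq1/2$ with $\tau(L^4+1)<\delta$.

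Take $\psi_\alpha,\varphi_\alpha$ from Theorem \ref{thm:approx}. The maps $\psi_\alpha^{(r)}$ induce an order zero map
\[\Psi\colon\M_r(B)\to Q=\textstyle\prod\M_r(\M_{n_\alpha})/\bigoplus\M_r(\M_{n_\alpha}).\]
The associated $^*$-homomorphism on the cone extends to a unital $^*$-homomorphism $\pi$ into $Q$. Its domain consists of the continuous functions $[0,1]\to\M_r(B)$ that are scalar at $0$. Put
\[k_t=(1-s)1+sk,\quad\text{where }s=\min\{t/\tau,1\},\]
and let $\bar g=\pi(t\mapsto k_t)$. Then $L^{-1}\leq k_t\leq L$, and $k_t=k$ for $t\geq\tau$. Hence for $y\in\M_r(B)^1$,
\begin{equation}\label{eq:g1}
\|\bar g\Psi(k^{-1}yk^{-1})\bar g-\Psi(y)\|\leq\sup_t t\|k_tk^{-1}yk^{-1}k_t-y\|\leq\tau(L^4+1).
\end{equation}
Treating $t\geq\tau$ and $t\leq\tau$ separately shows that $k_t^{-2}\leq tk^{-2}+2L^2(1-t)$. Applying $\pi$ gives
\begin{equation}\label{eq:g2}
\bar g^{-2}\leq\Psi(k^{-2})+2L^2(1-\Psi(1)).
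\end{equation}

Lift $\bar g$ to a net $(g_\alpha)$ with $L^{-1}\leq g_\alpha\leq L$. We have $0\leq\varphi_\alpha(1-\psi_\alpha(1))\leq1-\varphi_\alpha\psi_\alpha(1)\to0$. So \eqref{eq:g2} implies
\[\limsup_\alpha\|k\varphi_\alpha^{(r)}(g_\alpha^{-2})k\|\leq1.\]
Let $\eta$ be given by Lemma \ref{lem:exact} for the tolerance $\delta/L^4$. By \eqref{eq:g1} and compactness of $W^1$ and $E^1$, we can fix $\alpha$ such that $\Gamma=\psi_\alpha^{(r)}$ satisfies (c), including its variant in the quasidiagonal case, and
\begin{gather*}
\|(\varphi_\alpha\psi_\alpha-\id)|_E\|\leq\eta,\qquad\|k\varphi_\alpha^{(r)}(g_\alpha^{-2})k\|\leq1+\delta,\\
\|g_\alpha\Gamma(k^{-1}yk^{-1})g_\alpha-\Gamma(y)\|\leq\delta\qquad(y\in W^1).
\end{gather*}
Let $\theta,\sigma$ be the resulting maps from Lemma \ref{lem:exact}. The choice $g=g_\alpha$ would give $\|\Theta(1)\|\leq1+2\delta$ and $\|(\Sigma-\Gamma)|_W\|\leq2\delta$. We take $g=(1+2\delta)^{1/2}g_\alpha$ instead. This divides $\Theta$ and multiplies $\Sigma$ by $1+2\delta$. Thus $\Theta$ is c.p.c.\ and $\|(\Sigma-\Gamma)|_W\|\leq(1+2\delta)2\delta+2\delta<\eps$.
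\end{proof}

\section{Directed $\CPCstar$-systems and their limits}\label{sec:limits}

\noindent
Directed sets are taken to be partially ordered and to have no maximal element.

\begin{definition}
A \emph{c.p.c.\ system} over a directed set $\Lambda$ consists of finite-dimensional $\Cstar$-algebras $F_\lambda$ and c.p.c.\ maps $\rho_{\mu,\lambda}\colon F_\lambda\to F_\mu$ for $\lambda\leq\mu$, such that $\rho_{\lambda,\lambda}=\id$ and
\[\rho_{\nu,\mu}\,\rho_{\mu,\lambda}=\rho_{\nu,\lambda}\qquad(\lambda\leq\mu\leq\nu).\]
For $x\in F_\lambda$ we write $x_\mu=\rho_{\mu,\lambda}(x)$. Let $\rho_\lambda(x)$ be the class of $(x_\mu)_{\mu\geq\lambda}$ in $F_\infty=\prod F_\mu/\bigoplus F_\mu$. The \emph{limit} of the system is
\[X=\overline{\textstyle\bigcup_\lambda\rho_\lambda(F_\lambda)}\subset F_\infty.\]
\end{definition}

The maps $\rho_\lambda$ are c.p.c., and $\|x_\mu\|$ decreases to $\|\rho_\lambda(x)\|$. The same holds at all matrix levels.

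\begin{definition}\label{def:cpc}
A c.p.c.\ system is a \emph{directed $\CPCstar$-system} if for all $\lambda$, all $x,y\in F_\lambda$ and $\eps>0$ there is $\lambda'\geq\lambda$ such that
\begin{equation}\label{eq:cpc}
\|\rho_{\nu,\mu'}(1)\,\rho_{\nu,\mu}(x_\mu y_\mu)-x_\nu y_\nu\|<\eps
\end{equation}
whenever $\mu,\mu'>\lambda'$ and $\nu>\mu,\mu'$. It is a \emph{directed NF system} if this holds with the factor $\rho_{\nu,\mu'}(1)$ omitted.
\end{definition}

We first extend the basic properties of limits in \cite[Section 2]{CW} to directed sets.

\begin{lemma}\label{lem:lift}
Let $X$ be the limit of a c.p.c.\ system and $e_\mu=\rho_\mu(1)$.
\begin{enumerate}
\item If $(a_\mu)$ is a lift of $a\in X$, then $\rho_\mu(a_\mu)\to a$ and $\|a_\mu\|\to\|a\|$.
\item If $d\in X$ is self-adjoint, then $\|d\|\leq\liminf_\mu\|e_\mu d\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\|a-\rho_\lambda(x)\|<\eps$, then eventually $\|a_\mu-x_\mu\|<\eps$, and so $\|\rho_\mu(a_\mu)-a\|<2\eps$. This proves the first claim. It follows that $\liminf\|a_\mu\|\geq\|a\|=\limsup\|a_\mu\|$.

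(ii) By density we may assume that $d=\rho_\lambda(x)\neq0$ with $x=x^*$. For $\mu\geq\lambda$ we have $\pm d\leq\|x_\mu\|e_\mu$, hence $\pm d^3\leq\|x_\mu\|\,de_\mu d$. Thus $\|d\|^2\leq\|x_\mu\|\|e_\mu d\|$, and $\|x_\mu\|\to\|d\|$.
\end{proof}

\begin{proposition}\label{prop:product}
Let $X$ be the limit of a directed $\CPCstar$-system. With the norm and involution of $F_\infty$, it is a $\Cstar$-algebra under a product satisfying
\begin{equation}\label{eq:product}
\rho_\lambda(x)\bullet\rho_\lambda(y)=\lim_\mu\rho_\mu(x_\mu y_\mu)\qquad(x,y\in F_\lambda).
\end{equation}
The inclusion $(X,\bullet)\to F_\infty$ is an order zero complete order embedding.
\end{proposition}

\begin{proof}
Condition \eqref{eq:cpc} implies
\begin{equation}\label{eq:weak}
\lim_{\mu,\mu'}\|e_{\mu'}\rho_\mu(x_\mu y_\mu)-\rho_\lambda(x)\rho_\lambda(y)\|=0.
\end{equation}
Applying Lemma \ref{lem:lift}(ii) to differences, we see that the net $\rho_\mu(x_\mu^*x_\mu)$ is Cauchy. By polarization the limit in \eqref{eq:product} exists. Its norm is at most $\lim\|x_\mu\|\|y_\mu\|=\|\rho_\lambda(x)\|\|\rho_\lambda(y)\|$. So \eqref{eq:product} defines a contractive bilinear map, which extends to $X$ and satisfies $(a\bullet b)^*=b^*\bullet a^*$. From \eqref{eq:weak}, density and taking adjoints, we get
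\begin{equation}\label{eq:e}
\lim_\mu e_\mu(a\bullet b)=ab=\lim_\mu(a\bullet b)e_\mu\qquad(a,b\in X).
\end{equation}

For associativity, put $d=(a\bullet b)\bullet c-a\bullet(b\bullet c)$. Using \eqref{eq:e} twice shows that both $e_\mu((a\bullet b)\bullet c)e_\mu$ and $e_\mu(a\bullet(b\bullet c))e_\mu$ converge to $abc$. Thus $e_\mu de_\mu\to0$. Also $e_\mu d-de_\mu\to0$ by \eqref{eq:e}. Both statements pass to the real and imaginary parts $d_0$ of $d$. Hence $e_\mu^2d_0\to0$, so $\|e_\mu d_0\|^2=\|d_0e_\mu^2d_0\|\to0$. Lemma \ref{lem:lift}(ii) gives $d=0$.

The Schwarz inequality for $\rho_\mu$ yields $a^*\bullet a\geq a^*a$ in $F_\infty$. Therefore $\|a^*\bullet a\|=\|a\|^2$, and $(X,\bullet)$ is a $\Cstar$-algebra whose inclusion into $F_\infty$ is positive and isometric.

The amplified system $(\M_r(F_\lambda),\rho^{(r)}_{\mu,\lambda})$ satisfies \eqref{eq:cpc} entrywise, and its product is the matrix product of $\bullet$. So the inclusion is c.p.\ and completely isometric. Any such map on a $\Cstar$-algebra is a complete order embedding \cite[Remarks 1.7(ii)]{CW}. It is order zero by \eqref{eq:e}.
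\end{proof}

For a directed NF system, \eqref{eq:product} holds directly with the product of $F_\infty$ on the left. Its limit is thus a sub-$\Cstar$-algebra of $F_\infty$.

As in \cite{CW}, nuclearity comes from the criterion of Ozawa and Sato \cite[Theorem 5.1]{Sato}. It says that $A$ is nuclear if there is a net of c.p.c.\ maps $\varphi_\lambda\colon F_\lambda\to A$ from finite-dimensional $\Cstar$-algebras such that every $a\in A^1$ equals $\lim\varphi_\lambda(a_\lambda)$ for some $a_\lambda\in F_\lambda^1$.

\begin{theorem}\label{thm:nuclear}
Limits of directed $\CPCstar$-systems and of directed NF systems are nuclear.
\end{theorem}

\begin{proof}
In both cases the $\rho_\lambda$ are c.p.c.\ as maps into the limit $\Cstar$-algebra. Apply Lemma \ref{lem:lift}(i) to contractive lifts.
\end{proof}

Next we determine which directed sets can occur.

\begin{proposition}\label{prop:index}
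Suppose a c.p.c.\ system over $\Lambda$ has an infinite-dimensional limit $X$ of density character $\kappa$. Then there is an order preserving map $\Lambda\to\Fin(\kappa)$ with cofinal range.
\end{proposition}

\begin{proof}
By Riesz's lemma and transfinite recursion, there are unit vectors $a_\alpha\in X$, $\alpha<\kappa$, at mutual distance greater than $1/2$. Choose $\lambda_\alpha$ so that $a_\alpha$ is within $1/8$ of $\rho_{\lambda_\alpha}(F_{\lambda_\alpha})$. Send $\lambda$ to $\{0\}\cup\{\alpha:\lambda_\alpha\leq\lambda\}$. This set is finite, since the finite-dimensional space $\rho_\lambda(F_\lambda)$ has no infinite bounded $1/4$-separated subset. The map is order preserving, and its range is cofinal because $\Lambda$ is directed.
\end{proof}

Conversely, a c.p.c.\ system over $\Fin(\kappa)$ pulls back along such a map to one with the same limit. So by Theorem \ref{thm:C}, this condition describes exactly the directed sets over which an infinite-dimensional nuclear $\Cstar$-algebra is the limit of a c.p.c.\ system.

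\section{Directed systems from c.p.c.\ approximations}\label{sec:construct}

\noindent
Each element of $\Fin(I)$ has only finitely many predecessors, so we can construct systems by induction on $|\lambda|$. We begin with operator systems, where the argument is simplest.

\begin{theorem}\label{thm:os}
An operator system $B$ is nuclear if and only if it is unitally completely order isomorphic to the limit of a directed system of matrix algebras with u.c.p.\ connecting maps.
\end{theorem}

\begin{proof}
Suppose $B$ is nuclear, and let $(b_i)_{i\in I}$ have dense span, with $I$ infinite. Let $\lambda\in\Fin(I)$, and assume that strictly c.p.\ unital maps $\theta_\mu\colon F_\mu\to B$ have been chosen for $\mu\subsetneq\lambda$. Let $E_\lambda$ be the operator system generated by their ranges and the $b_i$, $i\in\lambda$. Nuclearity and Lemma \ref{lem:exact} give a matrix algebra $F_\lambda$ and unital maps $\theta_\lambda,\sigma_\lambda$ such that
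\begin{itemize}
\item $\theta_\lambda$ is strictly c.p.\ and $\theta_\lambda\sigma_\lambda=\id$ on $E_\lambda$,
\item $\|\sigma_\lambda\|_{\cb}\leq1+1/|\lambda|$, and
\item $\rho_{\lambda,\mu}\coloneqq\sigma_\lambda\theta_\mu$ is u.c.p.\ for all $\mu\subsetneq\lambda$.
\end{itemize}
Then $\theta_\lambda\rho_{\lambda,\mu}=\theta_\mu$, and hence $\rho_{\nu,\lambda}\rho_{\lambda,\mu}=\sigma_\nu\theta_\mu=\rho_{\nu,\mu}$. For $x\in\M_r(F_\mu)$,
\[\|\theta_\mu^{(r)}(x)\|\leq\|\rho_{\lambda,\mu}^{(r)}(x)\|\leq(1+1/|\lambda|)\|\theta_\mu^{(r)}(x)\|.\]
So $\rho_\mu(x)\mapsto\theta_\mu(x)$ extends to a unital complete isometry from the limit into $B$. Its range contains every $b_i$, so it is onto.

Conversely, let $X$ be such a limit and fix an index $\lambda_1$. By Dini's theorem we can choose $\lambda_1<\lambda_2<\cdots$ with
\[\|\rho^{(r)}_{\lambda_{l+1},\lambda_l}(x)\|\leq\|\rho^{(r)}_{\lambda_l}(x)\|+1/l\qquad(r\leq l,\ x\in\M_r(F_{\lambda_l})^1).\]
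The limit of this sequence is then unitally completely isometric to the closure of $\bigcup_l\rho_{\lambda_l}(F_{\lambda_l})$ in $X$. It is nuclear by the separable case \cite{CGLS}. Thus each $\rho_{\lambda_1}(F_{\lambda_1})$ lies in a nuclear subsystem of $X$. Extending the downwards maps by Arveson's theorem shows that $X$ is nuclear.
\end{proof}

Now let $A$ be a $\Cstar$-algebra and let $B$ be obtained from $A$ by adjoining a unit. Fix a family $(a_i)_{i\in I}$ in $A$ with dense span, where $I$ is infinite. For $\lambda\in\Fin(I)$ let $w_\lambda$ be the row $(a_i)_{i\in\lambda}$, and put
\[\delta_\lambda=4^{-|\lambda|^2},\qquad k_\lambda=(w_\lambda^*w_\lambda+\delta_\lambda1)^{1/2}\in\M_\lambda(B),\qquad z_\lambda=w_\lambda k_\lambda^{-1}.\]
The row $z_\lambda$ has entries in $A$. For $\mu\subset\lambda$, let $\iota_{\lambda,\mu}$ be the scalar $\lambda\times\mu$ matrix of the inclusion, and put
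\[v_{\lambda,\mu}=k_\lambda\,\iota_{\lambda,\mu}\,k_\mu^{-1}.\]

\begin{lemma}\label{lem:columns}
For $\mu\subsetneq\lambda\subsetneq\nu$ the following hold:
\begin{enumerate}
\item $\|z_\lambda\|\leq1$, $z_\lambda v_{\lambda,\mu}=z_\mu$ and $v_{\nu,\lambda}v_{\lambda,\mu}=v_{\nu,\mu}$.
\item $\|v_{\lambda,\mu}\|<1$.
\item $\|v_{\lambda,\mu}-z_\lambda^*z_\mu\|\leq2^{-|\lambda|}$.
\end{enumerate}
Moreover, the elements $u_\lambda=z_\lambda z_\lambda^*$ form an approximate identity for $A$.
\end{lemma}

\begin{proof}
We have $z_\lambda^*z_\lambda=1-\delta_\lambda k_\lambda^{-2}$ and $w_\lambda\iota_{\lambda,\mu}=w_\mu$, which give (i). For (ii),
\[v_{\lambda,\mu}^*v_{\lambda,\mu}=k_\mu^{-1}(w_\mu^*w_\mu+\delta_\lambda1)k_\mu^{-1}=1-(\delta_\mu-\delta_\lambda)k_\mu^{-2}.\]
For (iii),
\[v_{\lambda,\mu}-z_\lambda^*z_\mu=(1-z_\lambda^*z_\lambda)v_{\lambda,\mu}=\delta_\lambda k_\lambda^{-1}\iota_{\lambda,\mu}k_\mu^{-1},\]
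which has norm at most $(\delta_\lambda/\delta_\mu)^{1/2}\leq2^{-|\lambda|}$. Finally, $(1-u_\lambda)w_\lambda=\delta_\lambda z_\lambda k_\lambda^{-1}$. So $\|(1-u_\lambda)a_i\|\leq\delta_\lambda^{1/2}$ for $i\in\lambda$.
\end{proof}

The algebras $\M_\lambda(B)$ and the maps $y\mapsto v_{\lambda,\mu}yv_{\lambda,\mu}^*$ thus form a coherent system. After rescaling by the $k_\lambda$, its connecting maps are just corner inclusions. This is what lets us replace $B$ by matrix algebras one entry at a time.

\begin{theorem}\label{thm:main}
If $A$ is nuclear, there are a $\CPCstar$-system of full matrix algebras over $\Fin(I)$, with limit $X$, and a $^*$-isomorphism $\Psi\colon A\to(X,\bullet)$ such that $\Psi(a_ia_j^*)\in\rho_\lambda(F_\lambda)$ for all $i,j\in\lambda$. If $A$ is also quasidiagonal, the system can be chosen to be NF as well.
\end{theorem}

\begin{proof}
The algebra $B$ is nuclear, and it is quasidiagonal if $A$ is. By induction on $|\lambda|$ we choose data
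\[\theta_\lambda,\ \sigma_\lambda,\ F_\lambda,\ g_\lambda,\ \Gamma_\lambda,\ \Theta_\lambda,\ \Sigma_\lambda\]
as in Lemma \ref{lem:weighted}, with $k=k_\lambda$. These data define c.p.c.\ maps
\begin{align*}
\varphi_\lambda&\colon F_\lambda\to A,&\varphi_\lambda(x)&=z_\lambda\Theta_\lambda(x)z_\lambda^*,\\
\Psi_\lambda&\colon A\to F_\lambda,&\Psi_\lambda(a)&=\Gamma_\lambda(z_\lambda^*az_\lambda).
\end{align*}

Suppose the choices have been made for all $\mu\subsetneq\lambda$. Define finite-dimensional spaces as follows, with $\mu$ ranging over the predecessors of $\lambda$:
\begin{itemize}
\item $E_\lambda\subset B$ is spanned by $1$ and the ranges of the $\theta_\mu$.
\item $V_\lambda\subset A$ is spanned by the $a_i$, $i\in\lambda$, and the $\varphi_\mu(F_\mu)$.
\item $W_\lambda\subset\M_\lambda(B)$ is spanned by $z_\lambda^*V_\lambda z_\lambda$ and the $v_{\lambda,\mu}\Theta_\mu(F_\mu)v_{\lambda,\mu}^*$.
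\end{itemize}
By Lemma \ref{lem:columns}(ii) there is $0<\eps_\lambda\leq2^{-|\lambda|}$ with $(1+\eps_\lambda)\|v_{\lambda,\mu}\|^2\leq1$ for all $\mu\subsetneq\lambda$. Apply Lemma \ref{lem:weighted} to $k_\lambda$, $W_\lambda$, $E_\lambda$, the maps $\theta_\mu$ and $\eps_\lambda$. This completes the induction. The spaces $V_\lambda$ increase and have dense union in $A$.

For $\mu\subsetneq\lambda$ define
\[\rho_{\lambda,\mu}(x)=\Sigma_\lambda\big(v_{\lambda,\mu}\Theta_\mu(x)v_{\lambda,\mu}^*\big).\]

\medskip
\noindent\textbf{Claim 1:} These maps form a c.p.c.\ system, and $\varphi_\lambda\rho_{\lambda,\mu}=\varphi_\mu$.

When the definitions are written out, the factors $k_\lambda$ and $k_\mu$ cancel, leaving
\[\rho_{\lambda,\mu}(x)=g_\lambda\,\iota_{\lambda,\mu}\,(\sigma_\lambda\theta_\mu)^{(\mu)}(g_\mu^{-1}xg_\mu^{-1})\,\iota_{\lambda,\mu}^*\,g_\lambda.\]
This is c.p.\ because $\sigma_\lambda\theta_\mu$ is. By Lemma \ref{lem:weighted}(a) and (b), $\|\rho_{\lambda,\mu}(1)\|\leq(1+\eps_\lambda)\|v_{\lambda,\mu}\|^2\leq1$. By (a) again,
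\[\Theta_\lambda\rho_{\lambda,\mu}(x)=v_{\lambda,\mu}\Theta_\mu(x)v_{\lambda,\mu}^*.\]
Together with Lemma \ref{lem:columns}(i), this gives $\varphi_\lambda\rho_{\lambda,\mu}=\varphi_\mu$ and
\[\rho_{\nu,\lambda}\rho_{\lambda,\mu}(x)=\Sigma_\nu\big(v_{\nu,\mu}\Theta_\mu(x)v_{\nu,\mu}^*\big)=\rho_{\nu,\mu}(x).\]

\medskip
\noindent\textbf{Claim 2:} We have $\|\rho_{\lambda,\mu}-\Psi_\lambda\varphi_\mu\|\leq3\cdot2^{-|\lambda|}$ for $\mu\subsetneq\lambda$, and $\varphi_\lambda\Psi_\lambda\to\id_A$ pointwise.

Let $x\in F_\mu^1$. Replacing $\Sigma_\lambda$ by $\Gamma_\lambda$ in the definition of $\rho_{\lambda,\mu}(x)$ costs at most $\eps_\lambda$. Then replacing $v_{\lambda,\mu}$ by $z_\lambda^*z_\mu$ costs at most $2\cdot2^{-|\lambda|}$, by Lemma \ref{lem:columns}(iii). The result is $\Psi_\lambda\varphi_\mu(x)$.

For $a\in V_\lambda^1$, the element $\varphi_\lambda\Psi_\lambda(a)$ is within $\eps_\lambda$ of
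\[z_\lambda\,\Theta_\lambda\Sigma_\lambda(z_\lambda^*az_\lambda)\,z_\lambda^*=u_\lambda au_\lambda.\]
The second assertion follows by density.

\medskip
\noindent\textbf{Claim 3:} Put $h_\lambda=\Gamma_\lambda(1)$. For every $b\in A$,
\[\sup_{c\in V_\lambda^1}\|\Psi_\lambda(c)\Psi_\lambda(b)-h_\lambda\Psi_\lambda(cb)\|\to0.\]
In the quasidiagonal case this also holds with $h_\lambda$ omitted.

Let $b,c\in V_\lambda^1$. We have $(z_\lambda^*cz_\lambda)(z_\lambda^*bz_\lambda)=z_\lambda^*cu_\lambda bz_\lambda$. So Lemma \ref{lem:weighted}(c) bounds the norm in question by $\eps_\lambda+\|(1-u_\lambda)b\|$. This proves the claim for $b\in\bigcup V_\lambda$, and hence for all $b$.

\medskip
We now verify \eqref{eq:cpc}. Fix $x,y\in F_\lambda^1$ and put $a=\varphi_\lambda(x)$ and $b=\varphi_\lambda(y)$. By Claims 1 and 2, $\|x_\mu-\Psi_\mu(a)\|\to0$ and $\varphi_\mu(y_\mu)=b$. Lemma \ref{lem:schwarz} therefore gives
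\begin{equation}\label{eq:ab}
\varphi_\mu(x_\mu y_\mu)\to ab.
\end{equation}
Applied to $1\in F_\mu$, the same lemma shows that $(\varphi_\mu(1))_\mu$ is an approximate identity for $A$.

Write $\approx$ if a difference tends to zero as $\mu$ and $\mu'$ increase, uniformly in $\nu>\mu,\mu'$. For such $\nu$, both $a$ and $\varphi_{\mu'}(1)$ belong to $V_\nu^1$. Hence
\begin{align*}
\rho_{\nu,\mu'}(1)\rho_{\nu,\mu}(x_\mu y_\mu)
&\approx\Psi_\nu(\varphi_{\mu'}(1))\,\Psi_\nu(ab)&&\text{by Claim 2 and \eqref{eq:ab}}\\
&\approx h_\nu\Psi_\nu(\varphi_{\mu'}(1)ab)&&\text{by Claim 3}\\
&\approx h_\nu\Psi_\nu(ab)\\
&\approx\Psi_\nu(a)\Psi_\nu(b)&&\text{by Claim 3}\\
&\approx x_\nu y_\nu&&\text{by Claim 2.}
\end{align*}
So the system is $\CPCstar$. In the quasidiagonal case it is also NF, since then
\[\rho_{\nu,\mu}(x_\mu y_\mu)\approx\Psi_\nu(ab)\approx\Psi_\nu(a)\Psi_\nu(b)\approx x_\nu y_\nu.\]

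Let $\Psi\colon A\to F_\infty$ be the c.p.c.\ map induced by the $\Psi_\lambda$. By Claim 2 it is isometric, it satisfies $\Psi\varphi_\lambda=\rho_\lambda$, and $\bigcup\varphi_\lambda(F_\lambda)$ is dense in $A$. Thus $\Psi(A)=X$. With $a,b$ as above, \eqref{eq:ab} gives
\[\Psi(ab)=\lim_\mu\rho_\mu(x_\mu y_\mu)=\Psi(a)\bullet\Psi(b).\]
Hence $\Psi$ is a $^*$-isomorphism onto $(X,\bullet)$.

Finally, let $e_{ij}\in\M_\lambda$ be a matrix unit. Since $\theta_\lambda\sigma_\lambda(1)=1$, we have
\[\varphi_\lambda\big(g_\lambda(e_{ij}\otimes\sigma_\lambda(1))g_\lambda\big)=w_\lambda e_{ij}w_\lambda^*=a_ia_j^*.\qedhere\]
\end{proof}

Every element of a $\Cstar$-algebra can be written as $bc^*$. So, given a subset of $A$ of cardinality at most $|I|$, we may choose the family $(a_i)$ so that the subset consists of products $a_ia_j^*$. Theorems \ref{thm:nuclear} and \ref{thm:main} now prove Theorem \ref{thm:C}.

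\section{NF systems and strong NF systems}\label{sec:NF}

\noindent
The characterization of NF algebras in \cite[Theorem 5.2.2]{BK97} extends to the general case.

\begin{theorem}\label{thm:NF}
A $\Cstar$-algebra is nuclear and quasidiagonal if and only if it is $^*$-isomorphic to the limit of a directed NF system.
\end{theorem}

\begin{proof}
One direction is contained in Theorem \ref{thm:main}. Conversely, the limit $X\subset F_\infty$ of a directed NF system is nuclear by Theorem \ref{thm:nuclear}. Given a finite subset of $X$, choose c.p.c.\ maps $X\xrightarrow{\psi}\M_n\xrightarrow{\varphi}X$ whose composition is close to the identity on that set and its pairwise products. By the Choi--Effros lifting theorem, $\varphi$ lifts to c.p.c.\ maps $\varphi_\lambda\colon\M_n\to F_\lambda$. For large $\lambda$, the map $\varphi_\lambda\psi$ is almost multiplicative on the given set. It is almost isometric there by Lemma \ref{lem:lift}(i). So $X$ is quasidiagonal.
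\end{proof}

An NF system is \emph{strong NF} if its connecting maps are complete order embeddings. Every separable, nuclear, residually finite-dimensional $\Cstar$-algebra is the limit of such a sequence \cite{BK01}. In particular, this applies to all separable subalgebras of the two examples below.

\begin{theorem}\label{thm:aleph2}
There is a unital $2$-subhomogeneous $\Cstar$-algebra of density character $\aleph_2$ which is not completely order isomorphic to the limit of any c.p.c.\ system with completely isometric connecting maps.
\end{theorem}

\begin{proof}
Consider the reflections
\[R(t)=\begin{pmatrix}\cos t&\sin t\\\sin t&-\cos t\end{pmatrix}.\]
Put $J=[\pi/3,2\pi/3]$, and let $T$ be the set of triples $(i,j,t)$ with $i<j<\omega_2$ and $t\in J$. For $l<\omega_2$ define $x_l\in\ell^\infty(T,\M_2)$ by
\[x_l(i,j,t)=\begin{cases}R(0)&\text{if }l=i,\\R(t)&\text{if }l=j,\\0&\text{otherwise.}\end{cases}\]
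Let $A$ be the unital $\Cstar$-algebra they generate. It is $2$-subhomogeneous and has density character $\aleph_2$.

Suppose $A$ is a limit as in the statement. Then the $\rho_\lambda\colon F_\lambda\to A$ are $^*$-preserving complete isometries, and $Y=\bigcup\rho_\lambda(F_\lambda)$ is dense. Choose self-adjoint $f,f_l\in Y$ within $1/100$ of $1$ and $x_l$, respectively. There are countable sets $s,s(l)\subset\omega_2$ with
\[f\in\Cstar(1,x_m:m\in s),\qquad f_l\in\Cstar(1,x_m:m\in s(l)).\]
Take $Z\subset\omega_2\setminus s$ of cardinality $\aleph_1$. Choose $j$ outside $s\cup Z\cup\bigcup_{l\in Z}s(l)$, and then $i\in Z\setminus s(j)$. Thus $i,j\notin s$, $i\notin s(j)$ and $j\notin s(i)$. Exchanging names if necessary, assume $i<j$.

Since $R(t)^2=1$, there are real constants such that, for all $t\in J$,
\begin{gather*}
f(i,j,t)=\gamma1,\\
f_i(i,j,t)=\alpha_i1+\beta_iR(0),\qquad f_j(i,j,t)=\alpha_j1+\beta_jR(t).
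\end{gather*}
Indeed, these forms hold for polynomials in the relevant generators and are preserved under norm limits. The numbers $|\gamma-1|$, $|\alpha_l|$ and $|\beta_l-1|$ are at most $1/100$. For $l=i,j$ put
\[y_l=\beta_l^{-1}(f_l-\alpha_l\gamma^{-1}f)\in Y.\]
Then $\|y_l-x_l\|\leq1/25$, and $y_l$ agrees with $x_l$ at every triple $(i,j,t)$.

Let $N(t)=\|y_i\otimes R(0)+y_j\otimes R(t)\|$. At a triple not of the form $(i,j,t')$, one of $x_i,x_j$ vanishes, so the value of this element has norm at most $27/25$. At $(i,j,t')$ its value is
\[R(0)\otimes R(0)+R(t')\otimes R(t).\]
This has norm at most $2$. Equality holds for $t'=t$, since $e_1\otimes e_1+e_2\otimes e_2$ is fixed by both summands. Hence $N(t)=2$ for $t\in J$. On the other hand, $\|R(0)+R(t')\|=2\cos(t'/2)\leq\sqrt3$ for $t'\in J$, so $N(0)<2$.

Now write $y_i=\rho_\lambda(U)$ and $y_j=\rho_\lambda(V)$ with $U,V\in F_\lambda$ self-adjoint. Then $N(t)$ is the norm of the self-adjoint matrix $H(t)=U\otimes R(0)+V\otimes R(t)$. The analytic function $\det(4-H(t)^2)$ vanishes on $J$, and therefore at $0$. This contradicts $N(0)<2$.
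\end{proof}

At the cost of a larger cardinal, the example can be made commutative. This also shows that the theorem of Michael and Pe{\l}czy\'nski \cite{MP} on peaked partition subspaces of $C(K)$ has no directed analogue for general compact $K$.

\begin{theorem}\label{thm:comm}
There is a compact Hausdorff space $K$ such that no directed union of isometric copies of spaces $\ell^\infty_n$ is dense in $C(K,\mathbb R)$. Consequently, $C(K)$ is not completely order isomorphic to the limit of any c.p.c.\ system with isometric connecting maps.
\end{theorem}

\begin{proof}
Let $\mathcal G$ be the set of continuous $g\colon[0,1]\to\mathbb R$ with $|g(t)-t|\leq1/10$ for all $t$. Let $S=\{(\cos t,\sin t):\pi/6\leq t\leq\pi/3\}$. For $g,g'\in\mathcal G$ put
\[D(g,g')=\{(t,t')\in[0,1]^2:(g(t),g'(t'))\in S\}.\]
This is a compact subset of $(0,1]^2$. By the intermediate value theorem, $g\times g'$ maps it onto $S$.

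Let $P=\mathcal G\times\omega_1$ and $Q=\mathcal G^P\times Z$, where $Z$ is a set with $|Z|>|P|$. For $p=(g,\alpha)\in P$ and $q=(r,\zeta)\in Q$, put $D_{p,q}=D(r(p),g)$. Let $K$ be the set of $\xi\in[0,1]^{P\sqcup Q}$ such that
\begin{itemize}
\item at most one coordinate in $P$ and at most one in $Q$ is nonzero, and
\item $(\xi_p,\xi_q)\in D_{p,q}$ whenever $p\in P$, $q\in Q$ and $\xi_p\xi_q\neq0$.
\end{itemize}
These are closed conditions, so $K$ is compact. It contains $te_i$ for every coordinate vector $e_i$ and every $t\in[0,1]$.

Let $Y$ be a dense subspace of $C(K,\mathbb R)$. For $i\in P\sqcup Q$ choose $f_i\in Y$ within $1/10$ of the $i$-th coordinate function. By the Stone--Weierstrass theorem, $f_i$ depends only on a countable set $s(i)$ of coordinates. The function $g_i(t)=f_i(te_i)$ belongs to $\mathcal G$.

Define $r\in\mathcal G^P$ by $r(p)=g_p$. Choose $\zeta$ so that $q=(r,\zeta)$ lies in none of the sets $s(p)$, $p\in P$. Then choose $\alpha$ so that $p=(g_q,\alpha)\notin s(q)$. For this pair, $D_{p,q}=D(g_p,g_q)$.

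If $\xi\in K$ and $\xi_p\xi_q\neq0$, then $\xi=\xi_pe_p+\xi_qe_q$. Since $q\notin s(p)$ and $p\notin s(q)$, we get $f_p(\xi)=g_p(\xi_p)$ and $f_q(\xi)=g_q(\xi_q)$. So $(f_p,f_q)$ maps the set of these points onto $S$. At all other points $|f_p|+|f_q|\leq6/5<\sqrt2$. It follows that
\[\|(\cos t)f_p+(\sin t)f_q\|=1\qquad\text{for all $t$ near }\pi/4.\]
This is impossible for two vectors in $\ell^\infty_n$, because each function $|a\cos t+b\sin t|$ takes the value $1$ only finitely often in a period. The first assertion follows.

For the second, suppose $\rho_\lambda\colon F_\lambda\to C(K)$ is positive and isometric. If $F_\lambda$ had an off-diagonal matrix unit $v$, every positive contractive functional would have modulus at most $1/2$ on $v$. This would give $\|\rho_\lambda(v)\|\leq1/2$, which is false. So each $F_\lambda$ is commutative, and its self-adjoint part is some $\ell^\infty_n$. The first assertion now applies.
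\end{proof}

\begin{remark}
The cardinal $\aleph_2$ in Theorem \ref{thm:aleph2} is the one at which Bratteli's theorem first fails \cite{FK}. We do not know whether a counterexample to the strong NF characterization exists in density character $\aleph_1$.
\end{remark}

\end{document}
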